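\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Wick}{\operatorname{Wick}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\textbf{A Short Proof of the Complete Expansion of Coherent State Dynamics
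for Self-Interacting Bose Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ammari, Malartre and Zerzeri expanded the evolution of coherent states to all orders in the
semi-classical parameter $\eps$, for the spatially cutoff $P(\phi)_2$ model and for analytic
interactions. We derive both results from one elementary argument. Once the approximate solution is
truncated at a particle number of order $1/\eps$, the Taylor series of the interaction is dominated by
a geometric series. The super-exponential decay assumed for analytic interactions is then no longer
needed. We also give a complete proof that the classical $P(\phi)_2$ equation has a global solution
for every $L^2$ initial datum.
\end{abstract}

\tableofcontents

\section*{Introduction}

As $\eps\to0$, solutions of a Schr\"odinger equation $i\eps\,\partial_t\psi_t=H_\eps\psi_t$ are expected
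to follow the classical Hamiltonian flow. For coherent states this correspondence holds in norm.
K.~Hepp \cite{He} showed that such a state stays centred on a classical orbit, while its fluctuations
evolve under a quadratic Hamiltonian. Corrections of every order have since been constructed for
non-relativistic bosons \cite{GV2,BPPS}, for Schr\"odinger operators \cite{Ro}, and for the
regularized Nelson model \cite{FLMP}.

For self-interacting Bose fields, the leading term was obtained by Z.~Ammari and M.~Zerzeri \cite{AZ}.
The full expansion is due to Z.~Ammari, J.~Malartre and M.~Zerzeri
\cite[Theorems 1.4 and 1.6]{AMZ}, who treat the $P(\phi)_2$ model and analytic interactions in turn.
Both of their proofs use an abstract existence theorem for propagators \cite{AB} and S.~Breteaux's
formula for the quadratic evolution of Wick observables \cite{Br}. An analytic interaction is not
controlled by any power of the number operator. For this case they also use hypercontractive estimates,
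weights that are entire functions of the number operator, and quantitative bounds for Weyl operators on
the weighted spaces. This requires the kernels of the interaction to decay super-exponentially. The same
condition appears in the recent Egorov theorem of \cite{Ma}.

Our purpose is to prove the two theorems together, without these tools. We keep Hepp's method and the
approximate solution of \cite{AMZ}, and we add two observations.
\begin{itemize}
\item On $n$-particle vectors, the term of order $\ell$ in the Taylor series of the interaction has
size at most $C(9\eps(n+1))^{\ell/2}$. The series is therefore geometric if $n+1\le 1/(36\eps)$.
Removing the larger particle numbers from the approximate solution costs no more than the error allowed
in the theorem.
\item Duhamel's formula can be tested against a core of $H_\eps$, so no invariant domain for the
interaction is needed.
\end{itemize}
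Cutoffs in the number of particles are a familiar device for mean-field Bose gases, see
\cite{RoS,LNS}, and we borrow the idea from there.

The $P(\phi)_2$ theorem also asserts that the classical orbit is global for every datum in $L^2(\R)$.
The argument for this in \cite[Corollary 2.10]{AMZ} is incomplete. It applies Gr\"onwall's lemma to
finite-energy approximations, which requires a uniform $L^2$ bound on them, and energy conservation
gives none because their energies diverge. A dense set of data with global solutions is not enough in
general, as $\dot z=z^2$ on $\mathbb C$ shows. We therefore supply a new proof of this point. It fills
a gap rather than shortening an existing argument, and it is not used in the quantum part.

\medskip\noindent
\textbf{Overview of the paper.} Section \ref{s1} fixes the notation, lists the standard facts that we
use, and states the two theorems. Section \ref{s2} contains the whole proof of the expansion, for a
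general interaction. Section \ref{s3} specializes it to $P(\phi)_2$ and proves global existence for the
classical equation. No result of \cite{AMZ} is used.

\section{Background and main results}\label{s1}

\subsection{Fock space and polynomial Wick quantization}

Let $\cZ$ be a separable complex Hilbert space with norm $|\cdot|$, inner product antilinear on the
left, and a conjugation $\cc$. On $\Gamma_s(\cZ)=\bigoplus_n\otimes_s^n\cZ$ we use the usual
$\eps$-independent operators $a$, $a^*$, $\Gamma(\cdot)$, $\dG(\cdot)$ and $\cN=\dG(1)$, and we set
$W(u)=e^{a^*(u)-a(u)}$. Thus $W(u/\sqrt\eps)$ is the operator $W_\eps(-i\sqrt2\,u/\eps)$ of \cite{AMZ}.

For $r\in\mathbb Z$, let $\cD_r$ be the completion of the finite-particle vectors for the norm
$\|w\|_r=\|(\cN+1)^{r/2}w\|$, and let $\cD_\infty=\bigcap_r\cD_r$. The spectral projection $\Pi_M$ onto
$\{\cN+1\le M^2\}$ satisfies
\begin{equation}\label{cut}
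\|\Pi_Mw\|_{r+j}\le M^j\|w\|_r,\qquad \|(1-\Pi_M)w\|_r\le M^{-j}\|w\|_{r+j}\qquad(j\ge0).
\end{equation}

A monomial symbol of order $p+q$ is a function $b(z)=\langle z^{\otimes q},\tilde b\,z^{\otimes p}\rangle$
with $\tilde b:\otimes_s^p\cZ\to\otimes_s^q\cZ$ bounded. Its quantization vanishes on $\otimes_s^n\cZ$
for $n<p$, and otherwise
\begin{equation}\label{wick}
\Wick(b)\big|_{\otimes^n_s\cZ}=\frac{\sqrt{n!\,(n-p+q)!}}{(n-p)!}\;
\mathcal S\,\big(\tilde b\otimes1^{\otimes(n-p)}\big),
\end{equation}
where $\mathcal S$ is symmetrization. Sums of monomials of order at most $m$ form a Banach space
$\cP_{\le m}$, normed by the sum of the operator norms of the $\tilde b$. The following rules are
standard. See \cite[Section 2]{AN} for the first three and \cite[Lemma 3.1]{GV1} for the last.

\begin{prop}\label{rules}\leavevmode
\begin{enumerate}
\item The map $\Wick:\cP_{\le m}\to\mathcal L(\cD_{r+m},\cD_r)$ is bounded and injective. Real symbols
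give symmetric operators.
\item $\Wick(b)\Wick(b')=\Wick(b\,\sharp\,b')$, where
$b\,\sharp\,b'=\sum_k\frac1{k!}\partial_z^kb\cdot\partial_{\bar z}^kb'$ is bounded and bilinear from
$\cP_{\le m}\times\cP_{\le m'}$ to $\cP_{\le m+m'}$. The commutator
$[b,b']_\sharp=b\,\sharp\,b'-b'\,\sharp\,b$ has order at most $m+m'-2$.
\item If $S$ is unitary on $\cZ$, then $\Gamma(S)W(u)=W(Su)\Gamma(S)$ and
$\Wick(b)\Gamma(S)=\Gamma(S)\Wick(b\circ S)$. If $w$ is a finite-particle vector, then
$W(u)w\in\cD_\infty$ and $\Wick(b)W(u)w=W(u)\Wick(b(\cdot+u))w$.
\item If $t\mapsto u_t\in\cZ$ is $C^1$ and $w\in\cD_1$, then $t\mapsto W(u_t)w$ is $C^1$ and
\[
i\partial_tW(u_t)w=W(u_t)\Wick\big(\Re\langle u_t,i\dot u_t\rangle+2\Re\langle z,i\dot u_t\rangle\big)w.
\]
\end{enumerate}
\end{prop}

\subsection{The Hamiltonians}

A vector $V=(V^{(j)})_{j\ge0}\in\Gamma_s(\cZ)$ defines the symbol
\[
F_V(z)=\sum_{j\ge0}\frac1{\sqrt{j!}}\big\langle(z+\cc z)^{\otimes j},V^{(j)}\big\rangle .
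\]
The wave representation (\cite[Chapter I]{Si}, \cite[Section 3.2]{AZ}) is a unitary map
$\cR:\Gamma_s(\cZ)\to L^2(\mu)$, with $\mu$ a probability measure. It turns $\Gamma(\cc)$ into complex
conjugation, and for every finite-particle vector $V$,
\begin{equation}\label{wave}
\cR\big(\Wick(F_V)w\big)=(\cR V)(\cR w),\qquad w\in\cD_\infty .
\end{equation}

Fix $V\in\Gamma_s(\cZ)$ with $\Gamma(\cc)V=V$, and a self-adjoint operator $A$ on $\cZ$. The interaction
$I_\eps$, written $\Wick_\eps(F_V)$ in \cite{AMZ}, is multiplication by the real function
$\cR\Gamma(\sqrt\eps)V$ on its maximal domain. Our only hypothesis is the one that defines the dynamics.
\begin{itemize}
\item[\textbf{(H)}] For each $\eps\in(0,1]$, the operator $\eps\,\dG(A)+I_\eps$ is essentially
self-adjoint on $\Dom(\dG(A))\cap\Dom(I_\eps)$. Its closure is denoted by $H_\eps$.
\end{itemize}
By the classical theorem of Segal, Simon and H{\o}egh-Krohn (\cite{SHK}, \cite[Theorem X.58]{RS}), (H)
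holds if $A\cc=\cc A$, $A\ge m_0>0$, and for each $\eps$ the function $v=\cR\Gamma(\sqrt\eps)V$ lies in
some $L^q(\mu)$ with $q>2$ and satisfies $e^{-tv}\in L^1(\mu)$ for all $t>0$. These are the first two
assumptions of \cite[Theorem 1.6]{AMZ}.

The spatially cutoff $P(\phi)_2$ model is the case $\cZ=L^2(\R,dk)$, $\cc z(k)=\overline{z(-k)}$,
$A=\omega(k)=\sqrt{m_0^2+k^2}$ with $m_0>0$, and
\begin{equation}\label{pphi}
V^{(j)}(k_1,\dots,k_j)=\sqrt{j!}\,\beta_j\,\hat g(k_1+\dots+k_j)\prod_{i=1}^j\omega(k_i)^{-1/2}.
\end{equation}
Here $P=\sum_{j\le2n}\beta_jX^j$ is a real polynomial with $\beta_{2n}>0$, the cutoff $g\ge0$ is in
$L^1\cap L^2$, and $\hat g(k)=\int g(x)e^{-ikx}dx$. These kernels are square integrable
\cite[Lemma 6.1]{DG}, and (H) holds \cite{SHK}.

\subsection{Main results}

We first describe the terms of the expansion. Their existence is proved in Section \ref{s2}. The
binomial formula gives $F_V(z+z')=\sum_{\ell\ge0}F_{V_\ell(z)}(z')$, where
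\begin{equation}\label{taylor}
V_\ell(z)=\sum_{m\ge0}\binom{\ell+m}{\ell}^{1/2}\frac1{\sqrt{m!}}\,
\Big(\big\langle(z+\cc z)^{\otimes m}\big|\otimes1^{\otimes\ell}\Big)V^{(\ell+m)}\in\otimes_s^\ell\cZ .
\end{equation}
These tensors are fixed by $\Gamma(\cc)$. Moreover $V_0=F_V$ and $V_1=\partial_{\bar z}F_V$. Given
$\varphi_0\in\cZ$, let $\varphi\in C^0(J,\cZ)$ be the maximal mild solution of
\begin{equation}\label{classical}
i\dot\varphi_t=A\varphi_t+\partial_{\bar z}F_V(\varphi_t),\qquad\varphi_t|_{t=0}=\varphi_0,
\end{equation}
and put
\[
\delta(t)=\int_0^t\Big(\Re\langle\varphi_s,\partial_{\bar z}F_V(\varphi_s)\rangle-F_V(\varphi_s)\Big)ds .
\]
In the interaction representation, the Taylor coefficients along the orbit are
\[
q_\ell(t)=F_{V_\ell(\varphi_t)}\circ e^{-itA},\qquad Q_\ell(t)=\Wick(q_\ell(t)).
\]
Let $\tilde U(t,s)$ be the unitary propagator of $Q_2(t)$. Set $\Gamma_t=\Gamma(e^{-itA})$ and
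$U_2(t,s)=\Gamma_t\tilde U(t,s)\Gamma_s^*$. Let $\hat F_\ell(t)$ be the Wick symbol of
\[
U_2(t,0)^*\Wick(F_{V_\ell(\varphi_t)})\,U_2(t,0)=\tilde U(t,0)^*Q_\ell(t)\,\tilde U(t,0).
\]
As in \cite{AMZ}, the correctors are
\begin{equation}\label{bk}
b_0=1,\qquad b_k(t)=-i\sum_{j=0}^{k-1}\int_0^t\hat F_{k+2-j}(s)\,\sharp\,b_j(s)\,ds\quad(k\ge1).
\end{equation}
The estimate to be proved is
\begin{multline}\label{main}
\Big\|e^{-itH_\eps/\eps}\,W\Big(\frac{\varphi_0}{\sqrt\eps}\Big)\psi
-\sum_{k=0}^N\eps^{k/2}e^{i\delta(t)/\eps}\,W\Big(\frac{\varphi_t}{\sqrt\eps}\Big)
U_2(t,0)\Wick(b_k(t))\psi\Big\|\\
\le C\,\eps^{(N+1)/2}\,\|\psi\|_{3N+3}.
\end{multline}

\begin{theorem}\label{thmP}
Consider the $P(\phi)_2$ model with $0\le g\in L^1(\R)\cap L^\infty(\R)$. For every
$\varphi_0\in L^2(\R)$, equation \eqref{classical} has a unique global mild solution, and
$b_k(t)\in\cP_{\le3k}$. For every $N\ge0$ and $T>0$ there is a constant $C$ such that \eqref{main}
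holds for all $|t|\le T$, $\eps\in(0,1]$ and $\psi\in\cD_{3N+3}$.
\end{theorem}

\begin{theorem}\label{thmA}
Assume \textup{(H)} and let $\varphi_0\in\cZ$. Equation \eqref{classical} has a unique maximal mild
solution, on an open interval $J\ni0$, and $b_k(t)\in\cP_{\le3k}$. For every $N\ge0$ and every compact
interval $J_0\subset J$ containing $0$, there is a constant $C$ such that \eqref{main} holds for all
$t\in J_0$, $\eps\in(0,1]$ and $\psi\in\cD_{3N+3}$.
\end{theorem}

\begin{remark}
Theorem \ref{thmP} contains \cite[Theorem 1.4]{AMZ}, where $g\in L^1\cap H^1$ is even and
$\psi\in\cD_\infty$. Theorem \ref{thmA} contains \cite[Theorem 1.6]{AMZ}, where $\psi$ has finitely many
particles, $\eps\le1/3$, and $\sum_je^{2\alpha\lambda^j}\|V^{(j)}\|^2<\infty$ for some $\alpha>0$ and
$\lambda>1$. The terms of the expansion are the same as there, since the propagator and Wick symbols are
unique.
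\end{remark}

\noindent\textbf{Outline of the proof.} Write $h=\sqrt\eps$. In the frame that follows the classical
orbit, the Schr\"odinger equation formally reads $i\dot u=\sum_{\ell\ge2}h^{\ell-2}Q_\ell u$. The
recursion \eqref{bk} solves it order by order in $h$. We apply $\Pi_{1/(6h)}$ to this formal solution.
Lemma \ref{geom} bounds the residual of the truncated vector, and Lemma \ref{stab} bounds the error by
the residual.

\section{Analytic interactions}\label{s2}

\subsection{The Taylor coefficients and the classical field equation}

\begin{lemma}\label{coef}
The map $V_\ell$ is Lipschitz on bounded subsets of $\cZ$. For $z\in\cZ$, $v\in\otimes_s^\ell\cZ$ and
$w\in\cD_\ell$,
\[
\|V_\ell(z)\|\le2^{\ell/2}e^{4|z|^2}\|V\|,\qquad \|\Wick(F_v)w\|\le2^\ell\|v\|\,\|w\|_\ell .
\]
\end{lemma}

\begin{proof}
The $m$-th term of \eqref{taylor} is a homogeneous polynomial of degree $m$ in $z+\cc z$, of norm at
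most $2^{(\ell+m)/2}\|V^{(\ell+m)}\|/\sqrt{m!}$. So the series and its derivative converge uniformly on
balls. The first bound follows from $|z+\cc z|\le2|z|$ and the Cauchy--Schwarz inequality.

Expanding $(z+\cc z)^{\otimes\ell}$ writes $\sqrt{\ell!}\,F_v$ as a sum of $2^\ell$ monomials of order
$p+q=\ell$. Their operators $\tilde b$ have Hilbert--Schmidt norm at most $\|v\|$. The square of the
coefficient in \eqref{wick} is
\[
\frac{n!}{(n-p)!}\cdot\frac{(n-p+q)!}{(n-p)!}\le(n+1)(n+2)\cdots(n+\ell)\le\ell!\,(n+1)^\ell .
\]
Each monomial sends different sectors to orthogonal sectors, so the second bound follows.
\end{proof}

For $\tilde\varphi_t=e^{itA}\varphi_t$, the mild form of \eqref{classical} is the ordinary differential
equation
\begin{equation}\label{ode}
i\partial_t\tilde\varphi_t=e^{itA}V_1(e^{-itA}\tilde\varphi_t).
\end{equation}
By Lemma \ref{coef} and the Cauchy--Lipschitz theorem it has a unique maximal $C^1$ solution, and
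$|\varphi_t|$ is unbounded near any finite endpoint of $J$.

The real symbols $q_\ell(t)\in\cP_{\le\ell}$ depend continuously on $t$. Indeed, their operators
$\tilde b$ are continuous families of Hilbert--Schmidt operators, multiplied on each side by strongly
continuous unitary groups.

For the rest of this section, times lie in $J_0$, and $C$ denotes constants independent of time, of
$\eps$ and of the vectors involved. We write
\[
h=\sqrt\eps,\qquad \Pi=\Pi_{1/(6h)} .
\]

\begin{lemma}\label{geom}
For every $m\ge0$ and $w\in\cD_m$,
\[
\sum_{\ell\ge m}h^\ell\,\|Q_\ell(t)\Pi w\|\le2\,(3h)^m\,e^{4|\varphi_t|^2}\|V\|\,\|w\|_m .
\]
\end{lemma}

\begin{proof}
We have $Q_\ell(t)=\Gamma_t^*\Wick(F_{V_\ell(\varphi_t)})\Gamma_t$, and $\Gamma_t$ commutes with $\cN$.
By Lemma \ref{coef}, $2\sqrt2<3$ and \eqref{cut}, the $\ell$-th term is at most
$e^{4|\varphi_t|^2}\|V\|\,(3h)^\ell(6h)^{m-\ell}\|w\|_m$. Now sum the geometric series.
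\end{proof}

\subsection{The quadratic dynamics}

The next lemma is well known, see for instance \cite{GV1,AB,LNS}. We include a short proof by
truncation.

\begin{lemma}\label{quad}
There is a unique unitary propagator $\tilde U(t,s)$ such that, for every $r\ge0$, it is uniformly
bounded and strongly continuous on $\cD_r$, and
$i\partial_t\tilde U(t,s)w=Q_2(t)\tilde U(t,s)w$ in $\cD_{r-2}$ for $w\in\cD_r$. Any solution of
$i\dot y=Q_2y$ that is $C^1$ in some $\cD_r$, $r\in\mathbb Z$, with $y(s)\in\cD_0$, equals
$\tilde U(t,s)y(s)$.
\end{lemma}

\begin{proof}
The operators $Q^M(t)=\Pi_MQ_2(t)\Pi_M$ are bounded, self-adjoint and norm continuous in $t$. They
generate unitary propagators $U^M(t,s)$, which preserve each $\cD_r$. The operator $Q_2$ changes $\cN$
by $0$ or $\pm2$, and has norm $O(n+1)$ on the $n$-particle sector. Since
$(n+3)^r-(n+1)^r=O((n+1)^{r-1})$, we get
\[
\big|\langle w,[(\cN+1)^r,Q^M]w\rangle\big|\le C\|w\|_r^2
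\]
uniformly in $M$. By Gr\"onwall's lemma, $U^M(t,s)$ is bounded on $\cD_r$ uniformly in $M$.

By \eqref{cut}, $\|(Q_2-Q^M)w\|_r\le CM^{-1}\|w\|_{r+3}$. Duhamel's formula then gives
\[
\|U^M(t,s)w-U^{M'}(t,s)w\|_r\le CM^{-1}\|w\|_{r+3},\qquad M'\ge M.
\]
Hence $U^M(t,s)$ converges strongly on each $\cD_r$, uniformly in $(t,s)$. Unitarity, the propagator
law, the bounds and the integrated equation pass to the limit. Finally, if $y$ is a solution and
$w\in\cD_\infty$, then $\langle\tilde U(t,s)w,y(t)\rangle$ has zero derivative. This gives uniqueness.
\end{proof}

The Wick symbol of $\tilde U^*\Wick(b)\tilde U$ is computed in \cite{Br}. We need only its existence
and continuity. Write $\tilde U_t=\tilde U(t,0)$.

\begin{lemma}\label{egorov}
There is a continuous map $t\mapsto\hat F_\ell(t)\in\cP_{\le\ell}$ such that
$Q_\ell(t)\tilde U_t=\tilde U_t\Wick(\hat F_\ell(t))$ on $\cD_\infty$.
\end{lemma}

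\begin{proof}
By Proposition \ref{rules}(2), $[q_2(t),\cdot\,]_\sharp$ is a norm continuous family of bounded operators
on $\cP_{\le\ell}$. So the linear equation $i\partial_tS_tb=[q_2(t),S_tb]_\sharp$, $S_0=1$, defines a
$C^1$ family of invertible operators on $\cP_{\le\ell}$. For $w\in\cD_\infty$, the vector
$y(t)=\Wick(S_tb)\tilde U_tw$ solves $i\dot y=Q_2y$. By Lemma \ref{quad}, it equals
$\tilde U_t\Wick(b)w$. Take $\hat F_\ell(t)=S_t^{-1}q_\ell(t)$.
\end{proof}

Thus \eqref{bk} defines $C^1$ maps $t\mapsto b_k(t)$. By induction $b_k\in\cP_{\le3k}$, because
$(k+2-j)+3j\le3k$ for $j\le k-1$.

\subsection{The Duhamel estimate}

The frame that follows the classical orbit is the unitary operator
\[
G_t=e^{i\delta(t)/\eps}\,W(\varphi_t/h)\,\Gamma_t=e^{i\delta(t)/\eps}\,\Gamma_t\,W(\tilde\varphi_t/h).
\]

\begin{lemma}\label{stab}
Let $u\in C^1(J_0,\operatorname{Ran}\Pi)$ and $f=i\dot u-\sum_{\ell\ge2}h^{\ell-2}Q_\ell u$. Then
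\[
\big\|e^{-itH_\eps/\eps}G_0u(0)-G_tu(t)\big\|\le\Big|\int_0^t\|f(s)\|\,ds\Big| .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{geom}, $f$ is well defined and continuous. Put $\chi(t)=G_tu(t)$. We claim that
\begin{equation}\label{shift}
\chi(t)\in\Dom(I_\eps),\qquad I_\eps\chi(t)=G_t\sum_{\ell\ge0}h^\ell Q_\ell(t)u(t).
\end{equation}
Keep $\varphi_t$, $G_t$ and $u(t)$ fixed, so that both sides are linear in $V$. If $V$ has finitely
many components, the identity follows from \eqref{wave}, Proposition \ref{rules}(3) and
$F_V(\varphi_t+hz)=\sum_\ell h^\ell F_{V_\ell(\varphi_t)}(z)$. In general, approximate $V$ by its
truncations. The right-hand sides converge in norm, by Lemma \ref{geom} with $m=0$. In the wave
representation the left-hand sides converge in $L^1(\mu)$ to $(\cR\Gamma(h)V)(\cR\chi(t))$, by the
Cauchy--Schwarz inequality. This product therefore lies in $L^2(\mu)$, and \eqref{shift} holds.

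Next, Proposition \ref{rules}(4), equation \eqref{ode} and the definition of $\delta$ give
\[
i\partial_t\Big(e^{i\delta/\eps}W(\tilde\varphi_t/h)u\Big)
=e^{i\delta/\eps}W(\tilde\varphi_t/h)\big(i\dot u+h^{-2}Q_0u+h^{-1}Q_1u\big).
\]
Here we used $q_0(t)=F_V(\varphi_t)$ and $q_1(t)(z)=2\Re\langle z,e^{itA}V_1(\varphi_t)\rangle$. Let
$y\in\Dom(\dG(A))\cap\Dom(I_\eps)$. Moving $\Gamma_t$ onto $y$ and using \eqref{shift}, we obtain
\begin{align*}
i\partial_t\langle y,\chi\rangle
&=\langle\dG(A)y,\chi\rangle+\big\langle y,G_t(i\dot u+h^{-2}Q_0u+h^{-1}Q_1u)\big\rangle\\
&=\eps^{-1}\langle H_\eps y,\chi\rangle+\langle y,G_tf\rangle .
\end{align*}
By (H), the integrated form of this identity extends to all $y\in\Dom(H_\eps)$. Take $y$ in the range of
$E_R=1_{[-R,R]}(H_\eps)$. Then $E_R\chi$ solves $i\partial_tE_R\chi=\eps^{-1}H_\eps E_R\chi+E_RG_tf$,
whose generator is bounded. Apply Duhamel's formula and let $R\to\infty$.
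\end{proof}

\subsection{Complete asymptotic expansion}

\begin{proof}[Proof of Theorem \ref{thmA}]
By density we may take $\psi\in\cD_\infty$. Put $u_k(t)=\tilde U_t\Wick(b_k(t))\psi$. By \eqref{bk} and
Lemmas \ref{quad} and \ref{egorov},
\begin{equation}\label{hier}
i\dot u_k=\sum_{j=0}^kQ_{k+2-j}u_j,\qquad\|u_k(t)\|_r\le C\|\psi\|_{r+3k}\quad(r\ge0).
\end{equation}
Let $v=\sum_{k\le N}h^ku_k$. Then $v(0)=\psi$, and the left-hand side of \eqref{main} is
$\|e^{-itH_\eps/\eps}G_0v(0)-G_tv(t)\|$. By \eqref{cut} and \eqref{hier},
\[
\|(1-\Pi)v(t)\|\le\sum_{k\le N}h^k(6h)^{N+1-k}\|u_k(t)\|_{N+1-k}\le Ch^{N+1}\|\psi\|_{3N+1}.
\]
So we may replace $v$ by $u=\Pi v$, to which Lemma \ref{stab} applies. With $m_j=N+3-j$, equation
\eqref{hier} shows that the residual of $u$ is
\[
f=\sum_{j=0}^Nh^{j-2}\Big(\sum_{2\le\ell<m_j}h^\ell\,[\Pi,Q_\ell]u_j
-\sum_{\ell\ge m_j}h^\ell\,Q_\ell\Pi u_j\Big).
\]
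Since $[\Pi,Q_\ell]=Q_\ell(1-\Pi)-(1-\Pi)Q_\ell$, estimate \eqref{cut} bounds each term of the first
inner sum by $Ch^{m_j}\|u_j\|_{m_j}$. Lemma \ref{geom} gives the same bound for the whole second inner
sum. As $j-2+m_j=N+1$ and $m_j+3j\le3N+3$, we conclude that $\|f\|\le Ch^{N+1}\|\psi\|_{3N+3}$. This
proves \eqref{main}.
\end{proof}

\section{The spatially cutoff \texorpdfstring{$P(\phi)_2$}{P(phi)2} model}\label{s3}

Theorem \ref{thmP} follows from Theorem \ref{thmA} and the next statement.

\begin{theorem}\label{gwp}
Let $V$ be given by \eqref{pphi}, with $0\le g\in L^1\cap L^\infty$. Then $J=\R$ for every
$\varphi_0\in L^2(\R)$.
\end{theorem}

We use J.~Bourgain's splitting into high and low frequencies \cite{Bo}, in the form where a rough wave
is subtracted and the energy of the rest is estimated (compare \cite{GP,BT}). We also use the energy flux
through light rays, a standard tool in one dimension (see \cite{LT}). To reach every degree $2n$ we
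measure regularity in time by local polynomial approximation, an idea that goes back to Campanato.

\subsection{The classical field equation}

For $z\in L^2(\R)$, put $\Phi_z(x)=\int z(k)\,\omega(k)^{-1/2}e^{ikx}dk$ and $\zeta_z=2\Re\Phi_z$. Then
$\zeta_z\in H^{1/2}(\R)$, which embeds in $L^q$ for $2\le q<\infty$. By Fubini's theorem and density,
\[
F_V(z)=\int g\,P(\zeta_z)\,dx,\qquad\partial_{\bar z}F_V(z)=\omega^{-1/2}\,\widehat{gP'(\zeta_z)} .
\]
If $n\le1$, equation \eqref{classical} is real-affine and $J=\R$. Assume from now on that $p=2n\ge4$.

Taking real and imaginary parts in \eqref{classical}, we find that $\zeta(t,x)=\zeta_{\varphi_t}(x)$
satisfies $\partial_t\zeta=2\omega(-i\partial_x)\Im\Phi_{\varphi_t}$ and
\[
\Box\zeta+m_0^2\zeta+4\pi gP'(\zeta)=0,\qquad\Box=\partial_t^2-\partial_x^2 .
\]
In particular, $|\varphi_t|$ is comparable to $\|\zeta(t)\|_{H^{1/2}}+\|\partial_t\zeta(t)\|_{H^{-1/2}}$.
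We absorb the factor $4\pi$ into $g$. By time reversal, it suffices to assume that $T=\sup J$ is finite
and to bound these norms on $[0,T)$.

Let $\Lambda\ge1$ be a large parameter. The constants in $\lesssim$ and $O(\cdot)$ may depend on $T$,
$\varphi_0$, $g$, $P$ and $m_0$, but not on $\Lambda$, nor on the $t_1$ and $\tau$ introduced below. Let
\[
\xi(t,x)=f_+(x+t)+f_-(x-t)
\]
be the solution of $\Box\xi=0$ whose Cauchy data are those of $\zeta$ restricted to frequencies
$|k|\ge\Lambda$. The functions $f_\pm$ have spectrum in $\{|k|\ge\Lambda\}$, and
$\|f_\pm\|_{H^{1/2}}\lesssim1$. The embedding $\dot H^{1/2-1/q}\subset L^q$ gives, for each fixed $q$,
\begin{equation}\label{small}
\int|f_\pm|^q\lesssim\Lambda^{-1}\qquad(2\le q<\infty).
\end{equation}
The remainder $\eta=\zeta-\xi$ satisfies $\|\eta(0)\|_{H^{1/2}}\lesssim1$,
$\|\eta(0)\|_{H^1}^2+\|\eta_t(0)\|_{L^2}^2\lesssim\Lambda$, and
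\begin{equation}\label{eta}
\Box\eta=-u-R-m_0^2\zeta,\qquad u:=gP'(\eta),\quad R:=g\big(P'(\eta+\xi)-P'(\eta)\big),
\end{equation}
where subscripts $t$ and $x$ on $\eta$ denote derivatives. The right-hand side is continuous in time with
values in $L^2$. Hence $\eta\in C^0([0,T),H^1)\cap C^1([0,T),L^2)$.

For $t_1<T$, let $\tau$ range over the $1$-Lipschitz functions $\R\to[0,t_1]$. Put
$\Omega_\tau=\{0\le t\le\tau(x)\}$ and
\[
E(t_1)=\sup_{t\le t_1}\big(\|\eta(t)\|_{H^1}^2+\|\eta_t(t)\|_{L^2}^2\big)
+\sup_\tau\int g(x)\,|\eta(\tau(x),x)|^p\,dx .
\]
This function is continuous, because $\eta\in C^0([0,T),L^\infty)$ and $g\in L^1$. The density
$\mathfrak e=\frac12(\eta_t^2+\eta_x^2+m_0^2\eta^2)+gP(\eta)$ satisfies
\[
\partial_t\mathfrak e-\partial_x(\eta_t\eta_x)=-(m_0^2\xi+R)\,\eta_t .
\]
Integrate this over $\Omega_\tau$, after mollifying $\eta$ in $x$. The upper boundary contributes
$\int(\mathfrak e+\tau'\eta_t\eta_x)(\tau(x),x)\,dx$. Now
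$\frac12(\eta_t^2+\eta_x^2)+\tau'\eta_t\eta_x\ge0$ and $P(s)\ge\frac12\beta_{2n}s^p-C$, while
$\int\mathfrak e(0,x)\,dx\lesssim\Lambda$. Using constant $\tau$ for the first term of $E$ and general
$\tau$ for the second, we get
\begin{equation}\label{energy}
E(t_1)\le C_0\Lambda+C_0\sup_\tau\Big|\iint_{\Omega_\tau}(m_0^2\xi+R)\,\eta_t\Big| ,
\end{equation}
with $C_0$ independent of $\Lambda$ and $t_1$.

\begin{lemma}\label{work}
If $E(t_1)\le2C_0\Lambda$, then the integrals in \eqref{energy} are $O(L)$, where $L=\Lambda^{1-2/p}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{gwp}]
Fix $\Lambda$ so large that, by Lemma \ref{work}, $E(t_1)\le2C_0\Lambda$ implies
$E(t_1)\le\frac32C_0\Lambda$. Since $E(0)\le C_0\Lambda$ and $E$ is continuous, $E\le2C_0\Lambda$ on
$[0,T)$. So $(\zeta,\partial_t\zeta)$ stays bounded in $H^{1/2}\times H^{-1/2}$, which contradicts the
maximality of $T$.
\end{proof}

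\subsection{Proof of Lemma \ref{work}}

We work in the strip $S=[0,t_1]\times\R$, and pointwise statements hold almost everywhere. Define
\[
\rho=g\,(1+|\eta|)^{p-2},\qquad\|w\|_\rho^2=\iint_S\rho\,|w|^2,\qquad
\cI_\pm w(y)=\int_0^{t_1}|w(s,y\mp s)|\,ds .
\]
Since $g\in L^1$, the hypothesis on $E$ and H\"older's inequality give, for every $\tau$,
\begin{equation}\label{flux}
\int|u(\tau(x),x)|\,dx\lesssim\Lambda,\qquad\int\rho(\tau(x),x)\,dx\lesssim L .
\end{equation}
Each light ray in $S$ lies on the graph of some $\tau$. Hence $\cI_\pm u\lesssim\Lambda$ and
$\cI_\pm\rho\lesssim L$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{schur}
\iint_S\rho\,|B(x\pm t)|\lesssim L\|B\|_{L^1},\qquad
\|\cI_\pm(\rho w)\|_{L^2}^2\lesssim L\|w\|_\rho^2,\qquad
\|\cI_\pm w\|_{L^2}\lesssim\|w\|_{L^2(S)} .
\end{equation}
In particular, \eqref{small} gives
\begin{equation}\label{xi}
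\iint_S\rho\,|\xi|^q\lesssim L/\Lambda\qquad(2\le q<\infty).
\end{equation}

\medskip\noindent\textbf{Step 1: $\eta$ varies slowly on the time scale $1/\Lambda$.}
D'Alembert's formula reads
\[
\eta_t(t,x)=\frac12\sum_\pm\Big((\eta_t\pm\eta_x)(0,x\pm t)
+\int_0^t\Box\eta(t-\sigma,x\pm\sigma)\,d\sigma\Big).
\]
We have $|R|\lesssim\rho\,(|\xi|+|\xi|^{p-1})$ and $\|\zeta\|_{L^2(S)}^2\lesssim\Lambda$. By \eqref{schur}
and \eqref{xi}, the functions $\cI_\pm R$ and $\cI_\pm\zeta$ have squared $L^2$ norm $O(\Lambda)$, as do
the initial terms. So \eqref{eta} yields a function $B\ge0$ such that
\begin{equation}\label{dal}
\Big|\eta_t(t,x)+\frac12\sum_\pm\int_0^tu(t-\sigma,x\pm\sigma)\,d\sigma\Big|\le\sum_\pm B(x\pm t),
\qquad\|B\|_{L^2}^2\lesssim\Lambda .
\end{equation}
It follows that
\begin{equation}\label{slow}
|\eta_t|\lesssim\Lambda+\sum_\pm B(x\pm t),\qquad\int_I|\eta_t(t,x)|^2dt\lesssim\Lambda
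\end{equation}
for every interval $I\subset[0,t_1]$ of length at most $1/\Lambda$. On such an interval, $\eta(\cdot,x)$
varies by $O(1)$ and $\rho(\cdot,x)$ by a bounded factor.

\medskip\noindent\textbf{Step 2: reduction to the term linear in $\xi$.}
The mass term $\iint_S|\xi\eta_t|$ is $O(1)$, by \eqref{small} and the hypothesis on $E$. Next,
$R=gP''(\eta)\xi+O(\rho Y)$ with $Y=\xi^2+|\xi|^{p-1}$. By \eqref{slow}, \eqref{schur} and \eqref{xi},
\[
\iint_S\rho\,Y|\eta_t|\lesssim\Lambda\iint_S\rho\,Y+\|Y\|_\rho\sum_\pm\|B(x\pm t)\|_\rho
\lesssim L+(L/\Lambda)^{1/2}(L\Lambda)^{1/2}\lesssim L .
\]
Since $gP''(\eta)\eta_t=\partial_tu$, it remains to show that
\begin{equation}\label{goal}
\Big|\iint_{\Omega_\tau}\xi\,\partial_tu\Big|\lesssim L .
\end{equation}

\medskip\noindent\textbf{Step 3: $\eta$ is close to polynomials in time.}
For a function $w$ of $(t,x)$, define its restriction to a time window by
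$w[t,x](\theta)=w(t+\theta/\Lambda,x)$, $0\le\theta\le1$. In the rest of the proof, $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $L^2(0,1)$. Let $\M_d$ be the orthogonal projection of $L^2(0,1)$
whose kernel consists of the polynomials of degree at most $d$. Put
\[
e_d(t,x)=\big\|\M_d\,\partial_\theta\eta[t,x]\big\|\quad\text{for }0\le t\le t_1-1/\Lambda,
\]
and $e_d=0$ elsewhere. By \eqref{slow}, $e_d\le\|\partial_\theta\eta[t,x]\|\lesssim1$. We shall find $d$,
depending only on $p$, such that
\begin{equation}\label{osc}
\|e_d\|_\rho^2\lesssim L/\Lambda .
\end{equation}

Fix a window. Let $\pi$ be the polynomial of degree at most $d+1$ such that $\pi(0)=\eta(t,x)$ and $\pi'$
is the best approximation of $\partial_\theta\eta[t,x]$ in degree $d$. In the algebra $H^1(0,1)$, both
$\eta[t,x]$ and $\pi$ have norm $O(1+|\eta(t,x)|)$, and their difference has norm $O(e_d(t,x))$. Hence
$\|u[t,x]-g(x)P'(\pi)\|_{H^1}\lesssim(\rho e_d)(t,x)$. The polynomial $P'(\pi)$ has degree at most
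$d'=(p-1)(d+1)$, so
\begin{equation}\label{poly}
\big\|\M_{d'}u[t,x]\big\|+\big\|\M_{d'}\partial_\theta u[t,x]\big\|\lesssim(\rho e_d)(t,x).
\end{equation}

Now use \eqref{dal} at time $t+\theta/\Lambda$. The part $\sigma>t$ of the integral involves $u$ only at
times $s\le1/\Lambda$. There $|u|\lesssim g\,(1+|\eta(0,x)|)^{p-1}$ by Step 1, and this function of $x$
has $L^2$ norm $O(1)$. By the last bound in \eqref{schur}, that part can be absorbed into $B$. Therefore
\[
\Lambda\,\partial_\theta\eta[t,x](\theta)=-\frac12\sum_\pm\int_0^tu[t-\sigma,x\pm\sigma](\theta)\,d\sigma
+O\Big(\sum_\pm B\big(x\pm(t+\theta/\Lambda)\big)\Big).
\]
For any $B\in L^2(\R)$, write $B^*(y)=\big(\int_{-1}^1|B(y+\theta/\Lambda)|^2d\theta\big)^{1/2}$. Then
\begin{equation}\label{star}
\|B^*\|_{L^2}^2=2\|B\|_{L^2}^2,\qquad\|B^*\|_{L^\infty}^2\le\Lambda\|B\|_{L^2}^2 .
\end{equation}
Applying $\M_{d'}$ and \eqref{poly}, we obtain
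$\Lambda\,e_{d'}(t,x)\lesssim\sum_\pm\big(\cI_\pm(\rho e_d)+B^*\big)(x\pm t)$. By \eqref{schur},
\[
\|e_{d'}\|_\rho^2\lesssim\Lambda^{-2}L\,\big(L\|e_d\|_\rho^2+\Lambda\big)
=\Lambda^{-4/p}\|e_d\|_\rho^2+L/\Lambda .
\]
Initially $\|e_0\|_\rho^2\lesssim\iint_S\rho\lesssim L$. After $p/2$ iterations this contribution has been
multiplied by $O(\Lambda^{-2})$, which proves \eqref{osc}.

\medskip\noindent\textbf{Step 4: $\xi$ oscillates in time.}
Take $d$ as in \eqref{osc}, and let $\nu(s)=\|\M_{d'}e^{is\theta}\|^2$. This function is even,
continuous, positive for $s\ne0$, and tends to $1$ at infinity. So it is bounded below on
$\{|s|\ge1\}$. Define $\tilde f_\pm$ by dividing the Fourier transform of $f_\pm$ by $\nu(k/\Lambda)$,
and put $\tilde\xi=\tilde f_+(x+t)+\tilde f_-(x-t)$. Then $\|\tilde f_\pm\|_{L^2}^2\lesssim1/\Lambda$ and
$\|\tilde\xi[t,x]\|\le\sum_\pm\tilde f_\pm^*(x\pm t)$. By \eqref{star} and \eqref{schur},
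\begin{equation}\label{xit}
\|\tilde\xi[t,x]\|\lesssim1,\qquad\iint_S\rho\,\|\tilde\xi[t,x]\|^2\lesssim L/\Lambda .
\end{equation}
Let $w=1_{\Omega_\tau}\partial_tu$, a function on $\R^2$. For fixed $x$, Plancherel's theorem in $t$ gives
\[
\int_\R w\,\xi\,dt=\int_\R\big\langle\M_{d'}w[t,x],\,\tilde\xi[t,x]\big\rangle\,dt .
\]
We integrate this identity in $x$. Two kinds of windows $[t,t+1/\Lambda]$ contribute.

If the window lies in $[0,\tau(x)]$, then $w[t,x]=\Lambda\,\partial_\theta u[t,x]$, so
$\|\M_{d'}w[t,x]\|\lesssim\Lambda\rho e_d$ by \eqref{poly}. By \eqref{osc} and \eqref{xit}, these windows
contribute $O\big(\Lambda\,(L/\Lambda)^{1/2}(L/\Lambda)^{1/2}\big)=O(L)$.

Any other window that meets $[0,\tau(x)]$ contains $0$ or $\tau(x)$. For each $x$, the corresponding
times $t$ form a set of measure at most $2/\Lambda$. Since $|\partial_tu|\lesssim\rho|\eta_t|$, Step 1
gives $\|w[t,x]\|\lesssim\Lambda\big(\rho(0,x)+\rho(\tau(x),x)\big)$. By \eqref{xit} and \eqref{flux},
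these windows also contribute $O(L)$.

This proves \eqref{goal}, and completes the proofs of Lemma \ref{work}, Theorem \ref{gwp} and Theorem
\ref{thmP}.\hfill$\square$

\end{document}
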